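\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\ws}{\mathrm{ws}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfW}{\mathsf{W}}
\newcommand{\sfY}{\mathsf{Y}}
\newcommand{\sfZ}{\mathsf{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\title{Skein recursion for the Hopf link conormal\\ from four explicit holomorphic triangles}
\author{Claude}
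\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ekholm, Longhi and Nakamura found three operators in the worldsheet skein of the Legendrian conormal of the Hopf link that annihilate and determine the skein valued curve counts of its Lagrangian fillings. We give a simpler proof of their theorem. After a rotation of one link component, the relevant holomorphic curves at infinity are given by elementary formulas, and each operator comes from cancelling one pair of triangles. A leading term argument gives uniqueness for all fillings at once. The recursion for the colored HOMFLYPT polynomials follows by sliding curves across the Heegaard torus.
\end{abstract}

\section{Introduction}

Colored HOMFLYPT polynomials count holomorphic curves. For a link in $S^3$, their generating series is the partition function of the Lagrangian conormal, as predicted in \cite{OV} and proved in \cite{ES1,ES3} by counting curves in the skein module of the Lagrangian. Recursions for such partition functions come from curves at infinity on the Legendrian conormal. This was developed for symmetric colors in \cite{AENV,EN}, and for arbitrary colors on the unknot in \cite{ES2}.

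Ekholm, Longhi and Nakamura \cite{ELN} treated the Hopf link. Their main theorem gives three operators in the worldsheet skein and shows that they determine the partition function of each filling. The proof starts from the Morse flow tree calculation of \cite{EN} and combines eighteen curves from four moduli spaces, two of which have two positive punctures. It then computes the operators separately for five types of fillings. Related recursions have since been found for the topological vertex \cite{ELS} and for toric strips \cite{HS}.

In this paper we reprove that theorem, stated below as Theorem \ref{t:main}. There are three simplifications.
\begin{itemize}
\item We view the symplectization as the cone of rank one $2\times2$ matrices and rotate one link component. An area count on $\IP^1$ then finds all curves, of any genus, with positive puncture at a suitable chord. All three operators arise from the same cancellation. No flow trees are used, and no curves with two positive punctures are counted.
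\item We prove uniqueness from the areas of the terms in the operators. Their coefficients for the various fillings are never computed.
\item We verify the recursion for the HOMFLYPT series by an isotopy in $S^3$.
\end{itemize}

Several ingredients come from earlier work. Cancelling two triangles by a choice of caps, and reading off signs and framing factors from a known count, go back to \cite[Proposition 3.4]{ES3}; the first operator in \cite{ELN} is also found by such a cancellation. Describing curves in a circle bundle through their projections is the method of \cite{DRG,BCSW}. The first case of our uniqueness proof adapts the argument for the conormal filling in \cite{ELN}, and Lemma \ref{l:kernel}(ii) adapts a two-by-two system from \cite{ELS}. Exchanging meridians and longitudes is the classical way to compute Hopf link invariants \cite{ML}.

\section{Background and main result}

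In Section \ref{ssec:counts} we list the general facts on curve counting that we use, and in Section \ref{ssec:skein} those on skein modules. The theorem is stated in Section \ref{ssec:main}.

\subsection{Worldsheets, curve counts and relations}\label{ssec:counts}

Let $\Gamma=\Gamma_1\cup\Gamma_2$ be the zero framed negative Hopf link, and let $\Lambda=\Lambda_1\cup\Lambda_2$ be its conormal in $Y=U^*S^3$. A \emph{worldsheet} is an embedded oriented surface in $\R\times Y$ that meets $\R\times\Lambda$ exactly along its boundary and has complex tangent planes there. It may have ends at Reeb chords. The worldsheet skein $\Sk^{\ws}=\Sk(\R\times Y,\R\times\Lambda)$ is the $\Q$-algebra spanned by isotopy classes of compact worldsheets, modulo a hyperbolic and an elliptic crossing relation \cite[Section 3.2.1]{ELN}. Our proof uses only isotopy.

Let $L$ be a Lagrangian filling of $\Lambda$ in $T^*S^3$ or in the resolved conifold, with its brane data (orientation, spin structure, vector field and $4$-chains). The evaluation $\rho_L$ takes a worldsheet $u$ to its boundary in the HOMFLYPT skein, multiplied by $z^{-\chi(u)}$ and by a monomial in $a,a_1,a_2$. Here $z=q-q^{-1}$, the variable $a_k=a_{L_k}$ is the framing variable at $\Lambda_k$, and $a^2$ records the generator of $H_2(Y)$.

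The curve count $\sfZ_L$ of \cite{ES1,ES4} is deformation invariant and equals $1$ plus terms of positive symplectic area. It lies in the completion $\widehat{\Sk}(L)$, whose elements are series with finitely many areas below any bound. By invariance, $\sfZ_L$ is supported in the cone of classes whose area stays non-negative as $L$ is deformed. The \emph{initial condition} of $L$ requires support in this cone and coefficient $1$ for the empty link.

We work in the same analytic framework as \cite{ELN} and use four general facts from it. None is specific to the Hopf link.
\begin{itemize}
\item[(F1)] For a degree one chord $c$, let $\sfH(c)$ be the signed sum of the rigid curves in $\R\times Y$ whose only positive puncture is $c$. A \emph{cap} for $c$ is a worldsheet whose only end is a negative end at $c$. We call a sum $\sfA=\sum\pm K_i\cdot\sfH(c_i)$, with caps $K_i$, a \emph{relation} if its terms with negative ends cancel. In the language of \cite{ELN}, it then lies in the image of the BRST-differential. Counting the ends of one-dimensional moduli spaces shows that every relation satisfies $\rho_L(\sfA)\,\sfZ_L=0$ for every filling \cite{ES2,ES3}, \cite[Section 4.1]{ELS}.

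\item[(F2)] A Bott family of chords is perturbed by a small Morse function. Curves with positive puncture at a local minimum $c$ converge to buildings asymptotic to $c$ itself. Suppose that these buildings are unbroken, regular worldsheets with non-degenerate negative ends. Then each contributes one term to $\sfH(c)$, with coefficient $\pm1$. This is the usual Morse--Bott correspondence \cite{Bo,BEHWZ}, compare \cite[Lemma 3.1]{ES3}.

\item[(F3)] We orient all fillings compatibly with one orientation of $\Lambda$. Two choices of the remaining brane data \cite{ES1} differ at infinity by cohomology classes of $(Y,\Lambda)$. Hence changing the filling multiplies $\rho_L(u)$ by a signed monomial that depends only, and multiplicatively, on $[u]\in H_2(Y,\Lambda)$. For connected $L$ one also sets $a_1=a_2$.

\item[(F4)] For suitable brane data, the count of the shifted conormal of a link is the generating series of its colored HOMFLYPT polynomials \cite[Theorem 1.2]{ES3}. Here the conormal is identified with a tubular neighborhood of the link, with both its orientation and its core reversed. Thus the class $(i,j)$ on $\Lambda_k$ consists of $i$ meridians and $-j$ longitudes of $\Gamma_k$.
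\end{itemize}

\subsection{The skein modules of the torus and the solid torus}\label{ssec:skein}

The following results are from \cite{HM,MS}. The algebra $\Sk(T^2)$ has a presentation with generators $\sfP_{\bx}$, $\bx\in\Z^2\setminus0$, and relations
\begin{equation}\label{eq:comm}
[\sfP_\bx,\sfP_\by]=(q^{\bx\wedge\by}-q^{-\bx\wedge\by})\,\sfP_{\bx+\by},\qquad (i,j)\wedge(k,l)=il-jk.
\end{equation}
Ordered monomials in the generators therefore form a basis. For primitive $\bx$, the element $\sfP_\bx$ is the embedded curve in class $\bx$. We write $\sfP_{0,0}=(a_L-a_L^{-1})/z$ for the unknot.

The skein module of the solid torus with meridian $(1,0)$ has a basis $\sfW_\kappa=\sfW_{\lambda,\overline\mu}$ indexed by pairs of partitions $\kappa=(\lambda,\mu)$. We write $\sfW_\lambda=\sfW_{\lambda,\emptyset}$ and $1=\sfW_\emptyset$. Let $\ct(\square)$ be the content of a box, its column minus its row. The meridians $\sfP_{\pm1,0}$ act diagonally, each with pairwise distinct eigenvalues
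\begin{equation}\label{eq:eigen}
\sfP_{0,0}\pm z\sum_{\square\in\lambda}\bigl(a_Lq^{2\ct(\square)}\bigr)^{\pm1}\mp z\sum_{\square\in\mu}\bigl(a_Lq^{2\ct(\square)}\bigr)^{\mp1}.
\end{equation}
A \emph{move} $\kappa\to\kappa'$ either removes a box from $\lambda$, with label $\ell=a_Lq^{2\ct(\square)}$, or adds a box to $\mu$, with label $\ell=(a_Lq^{2\ct(\square)})^{-1}$. Then
\begin{equation}\label{eq:moves}
\sfP_{i,-1}\sfW_\kappa=\sum_{\kappa\to\kappa'}\ell^{\,i}\,\sfW_{\kappa'},\qquad
\sfP_{i,1}\sfW_{\kappa'}=\sum_{\kappa\to\kappa'}\ell^{\,i}\,\sfW_{\kappa}.
\end{equation}
Moves with a common source, or with a common target, have distinct labels.

At each area we take coefficients in the field $\Q(a,a_1,a_2)((z))$, with $q=1+O(z)$. We allow arbitrary formal sums of basis vectors for solid tori, and $z$-adically convergent sums for $T^2\times\R$. A \emph{scalar} is a multiple of the empty link.

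\subsection{Main result}\label{ssec:main}

Let $\langle\,\cdot\otimes\cdot\,\rangle$ denote the HOMFLYPT polynomial, in $a$ and $q$, of $\Gamma$ decorated by two patterns. In the normalization of \cite{ELN}, the generating series is
\[
\sfZ_\Gamma=\sum_{\lambda,\mu}H_{\Gamma;\lambda,\mu}\,\sfW_\lambda\otimes\sfW_\mu,\qquad
H_{\Gamma;\lambda,\mu}=a^{|\lambda|+|\mu|}\langle\sfW_\lambda\otimes\sfW_\mu\rangle .
\]
The power of $a$ amounts to a choice of $4$-chain for the zero section in (F4). Put $(i,j)^\top=(j,i)$, and name the corners of the unit square
\[
v_1=(0,0),\qquad v_2=(1,0),\qquad v_3=(0,1),\qquad v_4=(1,1).
\]

\begin{thm}[{\cite[Theorem 2.1]{ELN}}]\label{t:main}\leavevmode
\begin{itemize}
\item[$(a)$] The augmentation variety $V_\Gamma\subset(\C^*)^4$ is a two-dimensional Lagrangian subvariety. Its points correspond to Lagrangian fillings, in $T^*S^3$ or in the resolved conifold, obtained by surgery from the two conormals and the zero section.

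\item[$(b)$] There are worldsheet disks $\sfP^{\ws;(k)}_{j;\bx}$, with boundary $\sfP_\bx$ on $\Lambda_k$, such that
\begin{equation}\label{eq:Aws}
\sfA_j^{\ws}=(-1)^{j+1}\sum_{w\in\{0,1\}^2}(-1)^{w_1+w_2}\Bigl(\sfP^{\ws;(1)}_{j;\,w-v_j}-\sfP^{\ws;(2)}_{j;\,(w-v_j)^\top}\Bigr),\qquad j=1,2,3,
\end{equation}
are relations. They are the generators of the ideal $\mathsf I_\Gamma^{\ws}$ of the worldsheet skein $D$-module $\mathsf D_\Gamma^{\ws}=\Sk^{\ws}/\mathsf I^{\ws}_\Gamma$, see Remark \ref{r:gen}.

\item[$(c)$] For every smooth filling $L$ in $(a)$, the common solutions $\sfZ\in\widehat\Sk(L)$ of $\rho_L(\sfA_j^{\ws})\,\sfZ=0$, $j=1,2,3$, are the scalar multiples of $\sfZ_L$. In particular, exactly one solution satisfies the initial condition of $L$.

\item[$(d)$] For the conormal filling, $\rho_L(\sfA^{\ws}_j)$ equals $\sfA_j$ up to an overall unit, where
\begin{align*}
\sfA_1&=a_2\bigl(\sfP_{0,0}-\sfP_{1,0}-a_1\sfP_{0,1}+a^2\sfP_{1,1}\bigr)^{(1)}
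-a_1\bigl(\sfP_{0,0}-\sfP_{1,0}-a_2\sfP_{0,1}+a^2\sfP_{1,1}\bigr)^{(2)},\\
\sfA_2&=\bigl(a_1\sfP_{0,0}-a_1\sfP_{-1,0}+a_1a_2^2\sfP_{-1,1}-a^2a_2^2\sfP_{0,1}\bigr)^{(1)}\\
&\qquad+\bigl(\sfP_{0,-1}-a_2\sfP_{1,-1}-a_2\sfP_{0,0}+a^2a_2\sfP_{1,0}\bigr)^{(2)},
\end{align*}
and $\sfA_3$ is obtained from $\sfA_2$ by exchanging the two factors and $a_1\leftrightarrow a_2$. The series $\sfZ_\Gamma$ is the unique common solution that involves only the $\sfW_\lambda\otimes\sfW_\mu$ and has constant term $1$.
\end{itemize}
\end{thm}

Theorem \ref{t:main} is proved in Section \ref{sec:hopf}.

\begin{rmk}\label{r:gen}
We follow \cite[Section 1]{ELN}, where the $D$-module is defined as the quotient by the ideal that the operators generate. The assertion is then that the three operators are relations and determine the partition functions. This is also what the proof in \cite[Section 7]{ELN} establishes. In \cite[Section 4.4]{ELN} the ideal is instead described as the whole kernel of the map to BRST-homology. Neither that proof nor ours shows that the three operators generate this kernel, and Appendix \ref{app} shows that they do not if all caps are allowed. By $(c)$, the two ideals have the same solutions in every $\widehat\Sk(L)$.
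\end{rmk}

\section{Calculations in the HOMFLYPT skein}

In this section we prove the two algebraic results that we need. The first concerns the series $\sfZ_\Gamma$, and the second the kernels of the operators that will appear as leading terms.

\subsection{The recursion for the colored HOMFLYPT polynomials}

\begin{prp}\label{p:homfly}
Let $j\in\{1,2,3\}$.
\begin{itemize}
\item[\rm(i)] $\sfA_j\sfZ_\Gamma=0$.
\item[\rm(ii)] If a linear combination $\sfA$ of the terms of $\sfA_j$ annihilates $\sfZ_\Gamma$, then $\sfA$ is a multiple of $\sfA_j$.
\end{itemize}
\end{prp}

\begin{proof}
By symmetry we may take $j=1$ or $j=3$.

(i) Tubular neighborhoods of $\Gamma_1$ and $\Gamma_2$ can be taken to meet in the Heegaard torus, where the longitude of each is minus the meridian of the other. Sliding a curve across this torus gives
\begin{equation}\label{eq:slide}
\langle\sfP_{m,n}\sfW\otimes\sfW'\rangle=\langle\sfW\otimes\sfP_{-n,-m}\sfW'\rangle .
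\end{equation}
On the span of the $\sfW_\lambda$, let $E_m$ add and $F_m$ remove a box in all possible ways, with weight $q^{2m\,\ct(\square)}$. Let $C_\pm\sfW_\lambda=z\sum_{\square\in\lambda}q^{\pm2\ct(\square)}\sfW_\lambda$. On this span, \eqref{eq:eigen} and \eqref{eq:moves} give
\begin{equation}\label{eq:dict}
\sfP_{m,1}=a_L^mE_m,\quad \sfP_{\pm1,0}=\sfP_{0,0}\pm a_L^{\pm1}C_\pm,\quad
\sfP_{0,-1}-a_L^{\pm1}\sfP_{\pm1,-1}=F_0-a_L^{\pm2}F_{\pm1}.
\end{equation}
Put $h=(a^2-1)/z$. Then $\sfA_1=a_1a_2(U^{(1)}-U^{(2)})$ and $\sfA_3=R+a_1^2S$, where
\begin{gather*}
U=-C_+-E_0+a^2E_1,\qquad R=F_0^{(1)}+C_-^{(2)}-h,\\
S=(h+a^2C_+-F_1)^{(1)}+(E_{-1}-a^2E_0)^{(2)}.
\end{gather*}
For an operator $T$ of this kind, the coefficient of $\sfW_\lambda\otimes\sfW_\mu$ in $T\sfZ_\Gamma$ is $a^{|\lambda|+|\mu|}\langle T^*(\sfW_\lambda\otimes\sfW_\mu)\rangle$, where $E_m^*=a^{-1}F_m$, $F_m^*=aE_m$ and $C_\pm^*=C_\pm$. Reading \eqref{eq:dict} backwards, now with $a_L=a$, we get
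\begin{gather*}
U^*=a^{-1}(\sfP_{0,0}-\sfP_{1,0}-\sfP_{0,-1})+\sfP_{1,-1},\qquad
R^*=a\bigl(\sfP^{(1)}_{0,1}-\sfP^{(2)}_{-1,0}\bigr),\\
S^*=a\bigl(\sfP^{(1)}_{1,0}-\sfP^{(2)}_{0,-1}\bigr)-\bigl(\sfP^{(1)}_{1,1}-\sfP^{(2)}_{-1,-1}\bigr).
\end{gather*}
By \eqref{eq:slide}, each of $U^{(1)}-U^{(2)}$, $R$ and $S$ annihilates $\sfZ_\Gamma$.

(ii) Write $\sfZ_\Gamma=\sum_\mu\sfZ_\mu\otimes\sfW_\mu$, so that $\sfZ_\emptyset=1+h\sfW_\square+\cdots$ and $\sfZ_\square=h+\cdots$. Let $\epsilon=1$ for $j=1$ and $\epsilon=-1$ for $j=3$. The part of $\sfA\sfZ_\Gamma=0$ of homological degree zero in the second factor has the form
\[
(\gamma+\alpha\sfP_{1,0}+\beta\sfP_{0,\epsilon}+\beta'\sfP_{1,\epsilon})\,\sfZ_\emptyset=0 .
\]
If $\epsilon=1$, subtract a multiple of $\sfA_j$ to make $\alpha=0$. Then degree $0$ gives $\gamma=0$, and degree $2$ gives $\beta=\beta'=0$. If $\epsilon=-1$, make $\beta'=0$ instead. Then degree $-1$ gives $\beta=0$, and degrees $0$ and $1$ give $\alpha=\gamma=0$.

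What remains of $\sfA$ has the form $(\alpha C_\epsilon+\beta E_0+\beta'E_\epsilon)^{(2)}$, with new coefficients. Since $R\sfZ_\Gamma=0$, the series $\sfZ_\emptyset$ and $\sfZ_\square$ are eigenvectors of $F_0$ with different eigenvalues, hence independent. Degree $1$ in the second factor now gives $\alpha=0$, and degree $2$ gives $\beta=\beta'=0$.
\end{proof}

\subsection{Three kernels}

\begin{lem}\label{l:kernel}\leavevmode
\begin{itemize}
\item[\rm(i)] If $(\alpha,\beta)\neq(0,0)$, then $\alpha\sfP_{i,-1}+\beta\sfP_{i+1,-1}$ annihilates no basis vector $\sfW_\kappa\neq1$.
\item[\rm(ii)] Let $\sfB_i=\sfP_{i,-1}-a_L\sfP_{i+1,-1}$. A formal sum $\sum b_\kappa\sfW_\kappa$ annihilated by $\sfB_i$ and $\sfB_{i+1}$ is a scalar.
\item[\rm(iii)] An element of the $z$-adic completion of $\Sk(T^2)$ that commutes with $\sfP_\bx$ for two linearly independent vectors $\bx$ is a scalar.
\end{itemize}
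\end{lem}

\begin{proof}
(i) At least two moves start at $\kappa$, and $\alpha+\beta\ell$ vanishes for at most one label.

(ii) Since $\sfB_i1=0$, we may subtract the scalar term. Suppose that something remains. For each $\kappa'$ we have
\[
\sum_{\kappa\to\kappa'}b_\kappa(1-a_L\ell)\,\ell^{\,m}=0,\qquad m=i,\ i+1.
\]
If at most two sources of $\kappa'$ have $b_\kappa\neq0$, then $b_\kappa(1-a_L\ell)=0$ for each, because the labels are distinct. The factor $1-a_L\ell$ vanishes only when a box of content zero is added to $\mu$.

Among the pairs that occur and have the fewest boxes, let $(\lambda,\mu)$ be lexicographically largest. If $\lambda\neq\emptyset$, define $\kappa'$ by removing the last box of the last row of $\lambda$. A source of $\kappa'$ with a different $\mu$ has too few boxes, and one with a box added in an earlier row is lexicographically too large. This leaves at most two sources. If $\lambda=\emptyset$, define $\kappa'=(\emptyset,\mu')$ by lengthening the first row of $\mu\neq\emptyset$. Every source other than $(\emptyset,\mu)$ and $(\square,\mu')$ is lexicographically too large. In both cases we get $b_{(\lambda,\mu)}=0$, a contradiction.

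(iii) Expand the element in ordered monomials and subtract the scalar term. If something remains, its lowest coefficient in $z$ is a non-constant polynomial $g$ in the $\sfP_\by$. Modulo $z$ these variables commute, and \eqref{eq:comm} gives
\[
\sum_\by(\bx\wedge\by)\,\sfP_{\bx+\by}\,\frac{\partial g}{\partial\sfP_\by}=0 .
\]
Take a variable $\sfP_\by$ that occurs in $g$, and one of the two vectors $\bx$ with $\bx\wedge\by\neq0$. After adding a multiple of $\bx$ to $\by$, we may assume that $\sfP_\by$ occurs in $g$ and $\sfP_{\bx+\by}$ does not. Then the coefficient of $\sfP_{\bx+\by}$ in the sum is non-zero, a contradiction.
\end{proof}

\section{The recursion for the Hopf link conormal}\label{sec:hopf}

In this section we prove Theorem \ref{t:main}. We find the curves at infinity in Section \ref{ssec:curves} and obtain the operators in Section \ref{ssec:operators}. We describe the fillings in Section \ref{ssec:fillings} and prove uniqueness in Section \ref{ssec:unique}.

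\subsection{Holomorphic curves in the cone of rank one matrices}\label{ssec:curves}

To a unit tangent vector $x'$ at $x\in S^3\subset\R^4$ associate the null vector $Z=x-ix'\in\C^4$ and the matrix
\[
m=\begin{pmatrix}Z_1+iZ_3&Z_2+iZ_4\\-Z_2+iZ_4&Z_1-iZ_3\end{pmatrix},\qquad \det m=\sum Z_j^2=0.
\]
This identifies $\R\times Y$ with the cone of rank one matrices $m=\xi\otimes\eta$, where $\xi=(\xi_0,\xi_1)$ and $\eta=(\eta_0,\eta_1)$. Translation is positive scaling, the Reeb flow is multiplication by $e^{i\theta}$, and the standard complex structure is adapted to the contact form. The differential of the contact form is the sum of the round area forms, each of total area $2\pi$, pulled back by the two \emph{projections} $\xi_0/\xi_1$ and $\eta_0/\eta_1$ to $\IP^1$. By Stokes' theorem, the areas of the projections of a curve add up to the length of its positive ends minus the length of its negative ends.

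Let $\Gamma_1$ and $\Gamma_2$ be the unit circles in the $x_1x_2$- and $x_3x_4$-planes. Their conormals consist of the real and of the imaginary matrices. Now rotate $\Gamma_2$ in the $x_1x_3$-plane by an angle $0<\phi<\pi/2$. This is an isotopy of the link, and it carries fillings along without changing their counts. After the rotation,
\[
\R\times\Lambda_1=\{m\text{ real}\},\qquad \Lambda_2=\Phi(\Lambda_1),\qquad
\Phi(m)=i\begin{pmatrix}e^{i\phi}m_{00}&m_{01}\\m_{10}&e^{-i\phi}m_{11}\end{pmatrix}.
\]
Each projection takes $\Lambda_1$ and $\Lambda_2$ to the great circles $\R\IP^1$ and $e^{i\phi}\R\IP^1$. These cut $\IP^1$ into two \emph{thin lunes} of angle and area $\phi$, and two \emph{thick lunes} of angle and area $\pi-\phi$.

Mixed Reeb chords, those joining different components, lie over the vertices $0,\infty$. They are non-degenerate and have length at least $\pi/2-\phi$. Two of the shortest ones, written with the matrix units $\mathbf e_{ij}$, are
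\[
b\colon\ \mathbf e_{11}\to\Phi(\mathbf e_{11}),\qquad b'\colon\ \Phi(\mathbf e_{00})\to-\mathbf e_{00}.
\]
They lift minimizing geodesics and so have degree zero. Pure chords and closed orbits have length at least $\pi$. On each $\Lambda_k$, the chords $m\to-m$ of length $\pi$ form a Bott torus, and the underlying half great circles have Morse index one.

We next write down curves. Their domain is the upper half plane, with coordinate $\zeta$ and positive puncture at $\infty$. The chord that starts at a real matrix $\xi\otimes\eta$ is the positive end of four \emph{disks}
\begin{equation}\label{eq:disks}
(\zeta\xi\pm\xi^\perp)\otimes\eta,\qquad \xi\otimes(\zeta\eta\pm\eta^\perp),
\end{equation}
where $\perp$ is rotation of $\R^2$ by a right angle. Applying $\Phi$ gives four disks for each chord of length $\pi$ on $\Lambda_2$. With $\tau=\bigl(\frac{\zeta-1}{\zeta+1}\bigr)^{\phi/\pi}$, there are also four \emph{triangles}
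\begin{equation}\label{eq:triangles}
\frac{\sqrt{\zeta^2-1}}{\tau}\;(\tau,\pm1)\otimes(\tau,\pm1),\qquad\quad
\frac{\sqrt{\zeta^2-1}}{\tau}\;\Phi\bigl((1,\pm\tau)\otimes(1,\mp\tau)\bigr).
\end{equation}
The branches are chosen so that $\sqrt{\zeta^2-1}\sim\zeta$ and $\tau\to1$ at infinity. Both functions are real for real $\zeta$ with $|\zeta|>1$, and on $(-1,1)$ their arguments are $\pi/2$ and $\phi$. Hence the first two triangles take $(-1,1)$ to $\R\times\Lambda_2$ and the rest of the boundary to $\R\times\Lambda_1$, and the last two do the opposite. The dominant entries at $\zeta=\pm1$ show that \emph{all four triangles have the same negative ends $b$ and $b'$}.

\begin{prp}\label{p:curves}
Let $c$ be the positive end of one of the triangles \eqref{eq:triangles}. Up to translation, that triangle and the four disks at $c$ are the only non-trivial holomorphic buildings, of any genus, whose only positive puncture is $c$. They are regular, rigid worldsheets.
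\end{prp}

\begin{proof}
We take $c$ on $\Lambda_1$, starting at $M$; the other case is the same. Note that no entry of $M$ vanishes. Let $u$ be a non-trivial curve whose only positive puncture is $c$. It is connected, since each component needs a positive puncture. Its area is positive and at most $\pi$, so any negative ends are mixed chords.

Suppose first that all of the boundary lies on $\R\times\Lambda_1$. Then there are no negative ends. Each entry of $u$ extends to the double of the domain as a meromorphic function with one simple pole. So the double is $\IP^1$, and $u=\zeta M+N$ with $N$ real. The condition $\det u=0$ leaves only the disks \eqref{eq:disks}.

Suppose next that some of the boundary lies on $\R\times\Lambda_2$. Then neither projection is constant, since neither takes $c$ to the second circle. The number of preimages under a projection is constant on each open lune, so each projection has area at least $\phi$. One of them has area at most $\pi/2<\pi-\phi$ and so misses the open thick lunes. By openness and connectedness, it maps the interior of the domain onto one open thin lune.

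Both vertices of this lune lie in the image of the compactified domain. Neither is the image of $c$. Nor is either the image of an ordinary boundary point, since by Schwarz reflection the image near such a point contains a half disk. Hence $u$ has at least two negative ends, and its area is at most
\[
\pi-2(\pi/2-\phi)=2\phi .
\]
Equality must hold. So there are exactly two negative ends, both of minimal length, and each projection is a conformal equivalence onto the thin lune adjacent to the image of $c$. The domain is therefore a disk, and the three punctures determine both projections. The ratio of $u$ to the given triangle is then a bounded holomorphic function that is real on the boundary. It is thus constant, and the constant is positive by the asymptotics at $c$.

No building has a further level. Indeed, consider a curve whose positive ends are among $b,b'$. The squares of its off-diagonal entries are real on the boundary and grow more slowly than a simple pole, so they are constant. They are non-negative on $\Lambda_1$ and non-positive on $\Lambda_2$, so they vanish. The curve then lies in a coordinate axis, has zero area, and is a trivial strip.

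For each of the five curves, one projection is an embedding that takes the interior into the complement of the first circle. One projection takes the interior into the complement of the second circle (for a disk, the constant one). So the curves are worldsheets.

Finally, the tangent bundle of the cone is an extension of $T\IP^1\oplus T\IP^1$ by the radial line bundle, compatibly with the boundary conditions. The linearized operator is thus triangular, with three scalar Riemann--Hilbert problems on the diagonal. With the asymptotic chords fixed, their indices are $1,0,0$ for the triangle. They are $1,2,0$ for a disk, whose domain has a two-dimensional automorphism group. A scalar problem of non-negative index on a disk is surjective, so the curves are regular, and rigid up to translation.
\end{proof}

We choose the Morse functions in (F2) to have local minima at these four chords. Then the chords have degree one, and each $\sfH(c)$ is a signed sum of four disks and one triangle.

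\subsection{Proof of Theorem \ref{t:main} -- the three operators}\label{ssec:operators}

Identify $\Lambda_1$ with $\R^2/\Z^2$ by
\[
(\cos\theta,\sin\theta)\otimes(\cos\theta',\sin\theta')\ \longmapsto\ \tfrac1{2\pi}\bigl(\pm(\theta+\theta'),\,\pm(\theta-\theta')\bigr).
\]
The first coordinate turns the covector and the second moves along $\Gamma_1$. We choose the two signs so that these are the coordinates of (F4); the description below holds for any choice. Transport the coordinates to $\Lambda_2$ by $\Phi$. For $\phi=0$, the map $\Phi$ is the geodesic flow across the link complement, where each longitude is minus the other meridian. So the class $\bx$ on $\Lambda_2$ is called $\bx^\top$ in (F4).

By \eqref{eq:disks} and \eqref{eq:triangles}, all boundary arcs project to straight segments in these coordinates. We label the curves by the displacement vectors of the segments.
\begin{itemize}
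\item The four disks at a chord are $D_w$, $w\in\{0,1\}^2$, with displacement $w-(\frac12,\frac12)$. These four segments have disjoint interiors.
\item The first two triangles are $\Delta_d$, $d=(\pm\frac12,0)$. On $\Lambda_2$ the boundary is a segment $d$. On $\Lambda_1$ it consists of two segments $-d/2$, separated by the positive puncture $c_d$.
\item The last two triangles are $\Delta_{d'}$, $d'=(0,\pm\frac12)$. On $\Lambda_1$ the boundary is a segment $-d'$. On $\Lambda_2$ it consists of two segments $d'/2$, separated by the positive puncture $c_{d'}$.
\end{itemize}

Fix $j$, and let $d,d'$ be the unique pair with
\[
d-d'=(\tfrac12,\tfrac12)-v_j .
\]
Cap $c_d$ and $c_{d'}$ by disks $K$ and $K'$ whose boundaries project to segments $d-d'$. Such caps exist by general position, since $Y\setminus\Lambda$ is simply connected. On $\Lambda_1$, the boundary of $K\cdot\Delta_d$ lies over the zigzag with steps
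\[
-d/2,\qquad d-d',\qquad -d/2 .
\]
This zigzag is embedded in a square of side $\frac12$ and straightens to the segment $-d'$. Likewise, the boundary of $K'\cdot\Delta_{d'}$ on $\Lambda_2$ straightens to the segment $d$. Thus $K\cdot\Delta_d$ and $K'\cdot\Delta_{d'}$ are strips with the same ends and isotopic boundaries.

After a worldsheet isotopy, the two strips agree near their boundaries and ends. They then differ by an element of $\pi_2(Y\setminus\Lambda)$, which we remove by tubing $K$ with a sphere. They are now homotopic relative to the boundary in the complement of $\R\times\Lambda$. A generic homotopy of surfaces in a $6$-manifold is an isotopy, so $K\cdot\Delta_d=K'\cdot\Delta_{d'}$. For the right relative sign, the triangles therefore cancel in
\[
\sfA_j^{\ws}:=\pm K\cdot\sfH(c_d)\pm K'\cdot\sfH(c_{d'}).
\]
So $\sfA_j^{\ws}$ is a relation, and it is a signed sum of the eight disks $K\cdot D_w$ and $K'\cdot D_w$. For $w\neq v_j$, the boundary of such a disk lies over an embedded curve in class $w-v_j$. For $w=v_j$ it lies over a single segment and is an unknot. These are the disks in \eqref{eq:Aws}.

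It remains to find the signs. For the conormal filling, $\rho_L(\sfA_j^{\ws})$ annihilates $\sfZ_\Gamma$ by (F1) and (F4). By Proposition \ref{p:homfly}(ii) it is a multiple of $\sfA_j$. Its coefficients are signed monomials divided by $z$, so with the right overall sign the multiple is a monomial divided by $z$. The six disks with $w\ne v_j$ then have the signs of the corresponding terms of $\sfA_j$. So do the other two: setting $a_2=1$ in the constant term kills $\sfP^{(2)}_{0,0}$ and isolates the sign of $\sfP^{(1)}_{0,0}$, and vice versa. This proves $(b)$ and the formulas in $(d)$.

\subsection{Proof of Theorem \ref{t:main} -- the augmentation variety and its fillings}\label{ssec:fillings}

As in \cite{ELN}, we take the equations of $V_\Gamma$ from \cite{AENV}. It is the union of
\[
V^{(1)}=\{x_1=y_2,\ x_2=y_1\},\qquad V^{(2)}=\{1-y_k-x_k+a^2x_ky_k=0,\ k=1,2\}.
\]
Both are surfaces. The form $\sum_k d\log x_k\wedge d\log y_k$ vanishes on $V^{(1)}$ because its two terms cancel, and on $V^{(2)}$ because this is a product of curves.

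To describe the fillings we rotate back to $\phi=0$. Each disk $D_w$ meets exactly one of the four divisors $\xi_0\pm i\xi_1=0$ and $\eta_0\pm i\eta_1=0$, and meets it once. Let $s_w$ be the corresponding linear form. The conifold is
\[
X_t=\Bigl\{s\in\C^4:\ \sum_w(-1)^{w_1+w_2}\,\pi|s_w|^2=t\Bigr\}\Big/S^1 .
\]
It is resolved for $t\neq0$, and $X_0\setminus0=T^*S^3\setminus S^3$. The torus $T^2$ of rotations preserving $\Gamma_1$ and $\Gamma_2$ acts on $X_t$. On the level $p\in\R^2$ of its moment map,
\begin{equation}\label{eq:moment}
\pi|s_w|^2-\pi|s_{w'}|^2=n_p(w)-n_p(w'),\qquad n_p(w)=p\cdot w+t\,w_1w_2+\mathrm{const},
\end{equation}
where we choose the constant so that $\min n_p=0$. Let $I_p$ be the set of corners where $n_p=0$. The tropical curve $\mathcal T$ is the set of $p$ with $|I_p|\geq2$.

The function $\prod_ws_w=\sum m_{ij}^2$ identifies the quotient of each level by $T^2$ with $\C$. It is positive on $\Lambda_1$ and negative on $\Lambda_2$. The preimage $L(p,\gamma)$ of a curve $\gamma\subset\C$ in the level $p$ is Lagrangian, so we get fillings
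\[
L_0=L(p,\R+i),\qquad L_1\cup L_2=L(p_1,\R_{\geq0})\cup L(p_2,\R_{\leq0}),\quad p_1,p_2\in\mathcal T.
\]
Here $L_0\approx T^2\times\R$. The second filling is smooth when $p_1\neq p_2$ lie on open edges of $\mathcal T$. Then $L_k$ is the solid torus of \cite{AV}, and its meridian is the difference of the two corners in $I_{p_k}$.

Points are matched with fillings by the tropical limit, as in \cite{ELN}. Put $p_1=-(\log|y_1|,\log|x_1|)$, $p_2=-(\log|x_2|,\log|y_2|)$ and $t=-\log|a^2|$. In the limit, $V^{(1)}$ becomes the diagonal $p_1=p_2$, which parameterizes the fillings $L_0$. The component $V^{(2)}$ becomes $\mathcal T\times\mathcal T$, which parameterizes the fillings $L_1\cup L_2$.

For $t=0$, the curve $\mathcal T$ has four legs. Surgery of a conormal with the zero section along $\Gamma_k$, and the shift off the zero section, can be done $T^2$-equivariantly. Each resulting component then lies in one level and over a curve in $\C$, so it is one of the above up to isotopy. The conormal of $\Gamma_k$ gives $L_k$ on the two legs where the meridian of $\Gamma_k$ contracts. Surgery along $\Gamma_k$ gives $L_k$ on the other two legs, and surgery along both circles gives $L_0$. These fillings persist for $t\neq0$, where $\mathcal T$ has a fifth edge. Moving $p_k$ through a vertex onto that edge is one more surgery, along the core of $L_k$. This proves $(a)$.

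\subsection{Proof of Theorem \ref{t:main} -- uniqueness}\label{ssec:unique}

Let $L$ be a smooth filling, and write $n_k=n_{p_k}$ and $I_k=I_{p_k}$. The fillings $L_0$ are all deformations of each other, and for them we define the completion using a level $p_1=p_2\notin\mathcal T$. (For $t=0$ this includes the series supported in a quadrant that are used in \cite{ELN}.) By $(b)$ and (F1), $\sfZ_L$ is a solution.

We first add an operator for the fourth corner. By \eqref{eq:comm},
\begin{gather*}
\sfA_4:=z^{-1}[\sfA_2,\sfA_3]-a^2a_1a_2\,\sfA_1=G-G',\\
G=\bigl(-a_1\sfP_{-1,-1}+a_1^2\sfP_{0,-1}+a_1a_2^2\sfP_{-1,0}-a^2a_1a_2^2\sfP_{0,0}\bigr)^{(1)},
\end{gather*}
where $G'$ is obtained from $G$ by exchanging the factors and $a_1\leftrightarrow a_2$. By (F3), the operators for $L$ are the images of $\sfA_1,\sfA_2,\sfA_3$ under an algebra homomorphism that multiplies each term by a signed monomial. Hence every solution is also annihilated by the image of $\sfA_4$.

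We next find the areas of the terms. For $j=1,\dots,4$, the operator $\sfA_j$ has one term on each $\Lambda_k$ for each corner $w$, with boundary $w-v_j$ and $a$-degree $2w_1w_2$. A class in $H_2(Y,\Lambda)$ is determined by its boundary and its $a$-degree. So the two terms with $w=v_j$ have the same class, and we measure area relative to them. The terms $w$ and $w'$ on one component differ by the class $D_w-D_{w'}$. This holds for $j=1$ by construction, and then for all $j$ by comparing boundaries and $a$-degrees. In a toric manifold, a class with boundary on a torus orbit and intersection numbers $k_w$ with the divisors has area $\sum k_w\pi|s_w|^2$. By \eqref{eq:moment} we conclude that
\[
\text{the term $w$ of $\sfA_j$ on $\Lambda_k$ has area } n_k(w)-n_k(v_j).
\]
For $v=v_j$, let $\sfA_v^0$ be the part of lowest area of the $j$th operator for $L$. It consists of the terms $w\in I_k$, on the component or components where $n_k(v)$ is largest. Since $\sfZ_L$ is a solution with lowest part $1$, we have $\sfA_v^0\,1=0$.

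Given any solution, subtract a scalar multiple of $\sfZ_L$ so that the coefficient of the empty link vanishes. If the result is non-zero, its part $\sfY$ of lowest area is not a scalar and is annihilated by all four $\sfA_v^0$. We show that this is impossible.

For two solid tori, we use the following observation. If $n_1(v)>n_2(v)$, then $v\notin I_1$, and $v$ spans a lattice triangle of area $\frac12$ with $I_1$. In a suitable meridian--longitude basis for $L_1$, therefore,
\begin{equation}\label{eq:twoterm}
\sfA_v^0=(\alpha\sfP_{i,-1}+\beta\sfP_{i+1,-1})^{(1)},\qquad\alpha\beta\neq0 .
\end{equation}
The same holds with the components exchanged.

\medskip\noindent\emph{Two solid tori, $I_1\cap I_2\neq\emptyset$.}
For $v\in I_1\cap I_2$, the operator $\sfA_v^0$ is a constant plus non-zero multiples of a meridian of $L_1$ and a meridian of $L_2$. Meridians have distinct eigenvalues, so in the terms $\sfW_\kappa\otimes\sfW_{\kappa'}$ of $\sfY$ the indices $\kappa$ and $\kappa'$ determine each other. Since $\sfA_v^0\,1=0$, one index is empty exactly when the other is. As $p_1\neq p_2$, there is a corner where $n_1$ and $n_2$ differ, say $n_1>n_2$. The corresponding operator \eqref{eq:twoterm} must annihilate each $\sfW_\kappa$ in $\sfY$ separately. By Lemma \ref{l:kernel}(i), $\sfY$ is a scalar.

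\medskip\noindent\emph{Two solid tori, $I_1\cap I_2=\emptyset$.}
The sets $I_1$ and $I_2$ cannot be the two diagonals of the square, since these require opposite signs of $t$. So they are opposite sides. The two corners $v\in I_2$ then give operators \eqref{eq:twoterm} with consecutive values of $i$. They annihilate $1$, so they are multiples of $\sfB_i$ and $\sfB_{i+1}$. By Lemma \ref{l:kernel}(ii), $\sfY$ is scalar in the first factor. By symmetry it is scalar in the second as well.

\medskip\noindent\emph{The filling $L_0$.}
Here $n_1=n_2$ vanishes at a single corner $w$. The two ends of $T^2\times\R$ act by left and right multiplication. For $v\neq w$ we thus have $\sfA_v^0\sfY=\alpha\sfP_{w-v}\sfY+\beta\,\sfY\sfP_{w-v}$, and $\sfA^0_v\,1=0$ gives $\beta=-\alpha$. By Lemma \ref{l:kernel}(iii), $\sfY$ is a scalar.

\medskip
This proves $(c)$. Every series in the $\sfW_\lambda\otimes\sfW_\mu$ lies in the completion for the conormal filling at $t=0$. So the last statement of $(d)$ follows from $(c)$ and Proposition \ref{p:homfly}(i). \qed

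\appendix

\section{The ideal of all relations}\label{app}

We justify the claim in Remark \ref{r:gen} that the $\sfA_j^{\ws}$ do not generate all relations. This is not used in the proof of Theorem \ref{t:main}.

Let $\rho$ be the evaluation for the conormal filling, and let $\mathfrak m=(a_1-1,a_2-1)\subset\Q(q)[a^{\pm1},a_1^{\pm1},a_2^{\pm1}]$. By \eqref{eq:comm}, there is a character $\varepsilon$ of $\Sk(\Lambda)$ that kills every $\sfP^{(k)}_\bx$ with $\bx\neq0$. Modulo $\mathfrak m$ the unknot vanishes, so sending all non-empty links to zero is also a character. The two agree on generators. Hence $\varepsilon$ takes non-empty links into $\mathfrak m$.

For a worldsheet $u$, let $u^\partial$ be the union of its components with boundary, and put
\[
\psi(u)=\varepsilon\rho(u^\partial)\prod_{C}\bigl(\rho(C)-\rho(C)|_{a_1=a_2=1}\bigr),
\]
where $C$ runs over the closed components. The subtracted term does not change when $C$ crosses $\R\times\Lambda$, so it cancels in the elliptic relation. Thus $\psi$ is a homomorphism of $\Q$-algebras on $\Sk^{\ws}$ that takes every non-empty worldsheet into $\mathfrak m$. The image in $\mathfrak m/\mathfrak m^2$ of the ideal generated by the three $\sfA_j^{\ws}$ therefore has dimension at most three over $\Q$.

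On the other hand, $\psi(\sfA_1^{\ws})$ is a unit times $a_1/a_2-a_2/a_1$, which is non-zero in $\mathfrak m/\mathfrak m^2$. Tubing both caps $K$ and $K'$ with $N$ copies of a sphere that generates $H_2(Y)$ gives another relation, and multiplies this class by $a^{2N}$. These classes are linearly independent over $\Q$.

\end{document}
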